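# Subelliptic wave equations are sometimes observable: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Letrouit's paper *Subelliptic wave equations are never observable* is false as stated, so it has no proof at full strength. We give explicit counterexamples, verified by the multiplier method. We then give a short proof of a corrected theorem, using neither Gaussian beams nor nilpotent approximation. In dimension $n$ with $m$ vector fields, the original statement holds for all structures exactly when $\min(n,m)\le 2$. In general it holds under one extra pointwise condition on triple brackets. Without that condition it is replaced by a lower bound on the observation time, with a sharp exponent.

## 1. Results

Let $M$ be a compact connected $n$-manifold with non-empty boundary and a smooth volume $\mu$. Let $X_1,\dots,X_m$ be smooth vector fields satisfying Hörmander's condition, and let $\mathcal D_q$ be their span at $q$. Put $\Delta=-\sum X_j^*X_j$, with Dirichlet conditions. Solutions of $u_{tt}=\Delta u$ conserve the energy
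$$E(u)=\|u_t\|^2+\sum_j\|X_ju\|^2 .$$
The equation is *observable* on a measurable set $\omega$ in time $T$ if
$$E(u)\le C\int_0^T\!\!\int_\omega|u_t|^2\,d\mu\,dt$$
for all finite-energy solutions. Real and complex solutions give the same notion. Throughout, interior points lie off $\partial M$.

The best previous general claim is Theorem 1 of [L1], restated in [L2]. Numbering in [L1] refers to the arXiv version.

> **(L)** If $[X_i,X_j](q)\notin\mathcal D_q$ for some $i,j$ and some interior point $q$ of $M\setminus\omega$, then the wave equation is not observable on $\omega$ in any time.

I know of no earlier counterexample or correction to (L).

### 1.1 The statement (L) is false

**Theorem 1.** *Let $N$ be a closed connected manifold with a smooth volume and Hörmander vector fields $Y_1,\dots,Y_{m-1}$. On $M=[0,1]_s\times N$, with the product volume, put*
$$X_j=a(s)Y_j\quad(j<m),\qquad X_m=\partial_s,$$
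*where $a>0$ is smooth. Let $0\le\alpha<\beta<1$ and $0<\gamma\le1$, and suppose that $-a'/a\ge\gamma$ on $[\alpha,\beta]$. Then the wave equation is observable on $\omega=\{s\notin[\alpha,\beta]\}$ in every time $T\ge27\sqrt{(\beta-\alpha)/\gamma}$.*

For example, on $[0,1]\times(\mathbb R/2\pi\mathbb Z)^3$ take
$$X_1=a(s)\,\partial_{x_1},\qquad X_2=a(s)\,(\cos x_1\,\partial_{x_2}+\sin x_1\,\partial_{x_3}),\qquad X_3=\partial_s. \tag{1}$$
The rank is constant, and at every point
$$[X_1,X_2]=a^2(-\sin x_1\,\partial_{x_2}+\cos x_1\,\partial_{x_3})\notin\mathcal D .$$
Yet for $a=e^{-s}$, the equation is observable in time $27$ on every collar $\{s>\beta\}$, however thin. This contradicts (L). By duality it also contradicts the non-controllability corollary of [L1].

**Where the argument of [L1] fails.** In this example every unit-speed normal geodesic satisfies
$$\ddot s=1-\dot s^2,\qquad\text{that is,}\qquad \frac{d^2}{dt^2}e^{s}=e^{s}.$$
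So no normal geodesic stays near a point for a long time, contrary to the main proposition of [L1, §3].

The faulty step is the reduction to the nilpotent approximation in [L1, §3.2]. Its Gronwall argument estimates only the base component of the difference of two Hamiltonian fields, and it is applied to covectors tending to infinity. In our example, nilpotent approximation freezes $a$ and replaces the equation above by $\ddot s=0$, an error of order one.

### 1.2 The corrected theorem

On $T^*M$ put $h_j(x,\xi)=\xi(X_j(x))$ and $h=(h_1,\dots,h_m)$. Let $\vec h_j=\{h_j,\cdot\}$ be the Hamiltonian fields. For $v\in\mathbb C^m$ write $X_v=\sum v_jX_j$ and $\vec h_v=\sum v_j\vec h_j$. The *Goh matrix* is the real antisymmetric matrix
$$G_{ij}=\{h_j,h_i\}=\xi([X_j,X_i]).$$
The bracket hypothesis of (L) says exactly that $G(q,\xi)\ne0$ for some $\xi$ annihilating $\mathcal D_q$.

An *abnormal curve* is a Lipschitz curve $z(t)$ in $\{h=0\}$ with $\dot z=\vec h_{p(t)}(z)$ for a bounded measurable $p(t)\in\mathbb R^m$. Differentiating $h(z)=0$ gives
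$$G(z(t))\,p(t)=0\quad\text{for a.e. }t. \tag{2}$$
In particular, if $G(\rho)$ is invertible, every abnormal curve starting at $\rho$ is constant.

**Theorem 2.** *Let $q$ be an interior point of $M\setminus\omega$, let $\xi\neq0$ annihilate $\mathcal D_q$, and put $\rho=(q,\xi)$.*

**(a)** *Suppose that every abnormal curve starting at $\rho$ stays in $T_q^*M$, as happens when $G(\rho)$ is invertible. Then the wave equation is not observable on $\omega$ in any time.*

**(b)** *The same conclusion holds if $G(\rho)\ne0$ and*
$$\xi\big([X_v,[X_w,X_{\bar w}]](q)\big)=0 \tag{$*$}$$
*for every $v\in\ker G(\rho)$ and every eigenvector $w\in\mathbb C^m$ of $G(\rho)$ with non-zero eigenvalue.*

**(c)** *Assume only that $G(\rho)\ne0$, as in (L). There is $c_0>0$, independent of $\omega$, with the following property. If the sub-Riemannian distance from $q$ to $\overline\omega$ is at least $r\in(0,1]$, then the equation is not observable on $\omega$ in any time $T\le c_0\sqrt r$.*

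Condition $(*)$ says that the non-zero eigenvalues of $G$ are stationary at $\rho$ in the directions $\vec h_v$, $v\in\ker G(\rho)$.

**Corollary 3.**

1. *For given $n$ and $m$, (L) holds for all structures if and only if $\min(n,m)\le2$. In particular it holds in the Heisenberg, Baouendi–Grushin and Martinet examples of [L1].*
2. *(L) holds for contact distributions. It also holds if, near $q$, the $X_j$ are homogeneous of degree $-1$ under weighted dilations centred at $q$, as in Carnot groups.*
3. *In the family (1), fix $q\notin\partial M$. The conclusion of (L) holds for every $\omega$ missing a neighbourhood of $q$ if and only if $(*)$ holds at $q$.*
4. *The order $\sqrt r$ in Theorem 2(c) is optimal.*

I do not claim a necessary and sufficient condition for arbitrary structures.

### 1.3 Method and credit

The counterexample, the condition $(*)$ and the sharp $\sqrt r$ bound are new to my knowledge. The proof of Theorem 2(a), which already covers all the examples of [L1] just listed, consists of one commutator identity and one weak limit. These replace the Gaussian beams, privileged coordinates and nilpotent reductions of [L1].

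The plan of finding geodesics that stay near $q$ is Letrouit's. So is the choice of an initial velocity orthogonal to $\ker G$, made in the nilpotent case in an argument inspired by [AG]. That rays obstruct observability goes back to Ralston [R]; our proof is a version of Egorov's argument. That normal extremals with large covectors converge to abnormal ones is familiar in control theory [A].

Abnormal curves also govern the propagation of singularities [M, L3]. The closest work to example (1) is Savale's study of propagation on four-dimensional quasi-contact manifolds [S]. The acceleration $1-\dot s^2$ is the analogue of the magnetic mirror force [N]. Theorem 1 uses the multiplier method [Li] and the compactness–uniqueness argument of [BLR].

## 2. Proof of Theorem 1

Put $r=\beta-\alpha$ and $\kappa=-a'/a$. We have $\Delta=\partial_s^2+a^2\Delta_N$, where $\Delta_N=-\sum Y_j^*Y_j$.

By Hörmander's theorem [H], $-\Delta_N$ has an orthonormal basis of smooth eigenfunctions $e_k$ with eigenvalues $\nu_k\to\infty$. Multiply each $e_k$ by the Dirichlet eigenfunctions of $-\partial_s^2+\nu_ka^2$. This gives an eigenbasis of $-\Delta$, smooth up to the boundary, with positive eigenvalues tending to infinity. In Steps 1 and 2, $u$ is a real solution with finitely many modes.

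**Step 1: identities.** Put $W=\sum_{j<m}(X_ju)^2$ and $Q=u_s^2+W$. For smooth $g(s)$ and $f(s)$, integration by parts gives
$$\frac d{dt}\int_M g\,uu_t=\int_M\Big(g\,(u_t^2-Q)+\tfrac12g''u^2\Big), \tag{3}$$
$$\frac d{dt}\int_M 2f\,u_su_t=\Big[\int_N fu_s^2\Big]_{s=0}^{s=1}+\int_M\Big(-f'(u_t^2+u_s^2)+(f'-2\kappa f)W\Big). \tag{4}$$
To check (4), multiply the identity
$$\partial_t\int_N2u_su_t=\partial_s\int_N(u_t^2+u_s^2)-a^2\,\partial_s\int_N\sum_j(Y_ju)^2$$
by $f$ and integrate in $s$, noting that $u_t=Y_ju=0$ on $\partial M$.

Choose $f$ with $0\le f\le3r$, $f(1)=0$, and $f=s-\alpha+r$ near $[\alpha,\beta]$. The boundary term in (4) is then non-positive. Adding (3) with $g=f'$ gives
$$\frac d{dt}\int_M u_t(2fu_s+f'u)\le-\int_M\big(2f'u_s^2+2\kappa fW\big)+\tfrac12\int_Mf'''u^2. \tag{5}$$
Near $[\alpha,\beta]$ we have $f'=1$ and $2\kappa f\ge r\gamma$. Also $r\gamma\le1$. Hence there is a smooth $\chi(s)\ge0$, vanishing on $[\alpha,\beta]$, such that
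$$2f'u_s^2+2\kappa fW\ge u_s^2+r\gamma\,Q-\chi Q\quad\text{on }M. \tag{6}$$

**Step 2: observability up to a compact term.** Write $\iint$ for the integral over $(0,T)\times M$. Put $\theta(t)=\sin(\pi t/T)$ and
$$R=\int_0^T\!\!\int_\omega u_t^2+\Big(E\iint u^2\Big)^{1/2}.$$
By Cauchy–Schwarz and the Poincaré inequality in $s$, both $\iint|uu_t|$ and $\iint u^2$ are $O(R)$, with constants independent of $u$.

Integrate (3) against $\theta^2$, first with $g=1$ and then with $g=\chi$. Since $\iint\theta^2(u_t^2+Q)=TE/2$, we get
$$\iint\theta^2Q=\frac{TE}4+O(R),\qquad\iint\theta^2\chi Q=O(R).$$
Now integrate (5) against $\theta^2$ and use (6):
$$\begin{aligned}\iint\theta^2u_s^2+\frac{r\gamma T}4E&\le\iint4\theta\theta'f\,u_su_t+O(R)\\&\le\iint\theta^2u_s^2+36r^2\iint\theta'^2u_t^2+O(R).\end{aligned}$$
As $\iint\theta'^2u_t^2\le\pi^2E/(2T)$, this gives
$$\Big(\frac{r\gamma T}4-\frac{18\pi^2r^2}T\Big)E\le CR .$$
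The coefficient is positive for $T>T_*:=\pi\sqrt{72\,r/\gamma}$, and $\pi\sqrt{72}<27$. For every $T>T_*$, Young's inequality yields
$$E(u)\le C\int_0^T\!\!\int_\omega|u_t|^2+C\iint|u|^2. \tag{7}$$
By density, (7) holds for all finite-energy solutions, real or complex.

**Step 3: removing the compact term.** The map from finite-energy data to $u\in L^2((0,T)\times M)$ is compact, because the eigenvalues tend to infinity. Let $\mathcal N_T$ be the space of complex finite-energy solutions with $u_t=0$ on $(0,T)\times\omega$. By (7), it is finite-dimensional for $T>T_*$. It is also non-increasing in $T$.

Given $T>T_*$, we can therefore choose $T_*<T'<T''<T$ with $\mathcal N_{T'}=\mathcal N_{T''}$. This space is invariant under time translations by $\tau\in[0,T''-T']$, hence under the wave group.

If it were non-zero, it would contain a solution $e^{i\lambda t}\varphi$ with $\lambda\ne0$, $\varphi\ne0$ and $\varphi=0$ on $\omega$. But the coefficient $\varphi_k(s)$ of $e_k$ in $\varphi$ solves
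$$-\varphi_k''+\nu_ka^2\varphi_k=\lambda^2\varphi_k$$
and vanishes on $(\beta,1)$. So every $\varphi_k$ is zero, a contradiction. Thus $\mathcal N_T=0$.

If observability failed in time $T$, there would be solutions of energy $1$ whose observation tends to $0$. A weak limit of a subsequence lies in $\mathcal N_T$, so it is $0$. By compactness $\iint|u|^2\to0$ along this subsequence, contradicting (7). ∎

## 3. A ray outside $\omega$ prevents observability

Let $\Phi_t$ be the Hamiltonian flow of $H=\frac12|h|^2$. A *ray*, or unit-speed normal geodesic, is the projection to $M$ of an orbit on which $|h|=1$.

Near any interior point there are coordinates in which $\mu=dx$: replace $x_1$ by an $x_1$-primitive of the density of $\mu$.

**Lemma 4.** *Let $V\subset M\setminus(\omega\cup\partial M)$ be an open set with such coordinates. If a ray stays in $V$ for $0\le t\le T$, then the wave equation is not observable on $\omega$ in time $T$.*

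We use only the basic semiclassical symbol calculus [Z, Chapter 4], which needs no ellipticity. Put $\Lambda=\sqrt{-\Delta}$. Let $\sigma$ range over a bounded set of real symbols in $C_c^\infty(T^*V)$. Fix a real $\psi\in C_c^\infty(V)$ equal to $1$ near the projections of their supports, and put $A(\sigma)=\psi\operatorname{Op}^w_\hbar(\sigma)\psi$. These operators are self-adjoint, are uniformly bounded on $L^2$, and map $L^2$ into $C_c^\infty(V)$. In operator norm,
$$A(\sigma)^2=A(\sigma^2)+O(\hbar),\qquad\tfrac{i\hbar}2[\Lambda^2,A(\sigma)]=A(\{H,\sigma\})+O(\hbar). \tag{8}$$

*Proof.* Let the orbit start at $z_0=(x_0,\xi_0)$. Choose a real $\sigma_0\in C_c^\infty(T^*V)$ with $\sigma_0(z_0)=1$. Take its support so small that $\sigma_t=\sigma_0\circ\Phi_{-t}$ is supported in $T^*V$ for $0\le t\le T$. Put $A_t=A(\sigma_t)$. By (8),
$$\dot A_t+\tfrac{i\hbar}2[\Lambda^2,A_t]=O(\hbar).$$

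Fix $\phi\in C_c^\infty(\mathbb R^n)$ with $\|\phi\|=1$, and consider the exact solution
$$u=e^{-it\Lambda}u_0,\qquad u_0(x)=\hbar^{-n/4}e^{i\xi_0\cdot x/\hbar}\,\phi\big((x-x_0)/\sqrt\hbar\big).$$
The substitution $x=x_0+\sqrt\hbar\,y$ shows that, as $\hbar\to0$,
$$\langle A_0u_0,u_0\rangle\to\sigma_0(z_0)=1,\qquad\|(\hbar^2\Lambda^2-1)u_0\|\to0 ,$$
where the second limit uses $|h(z_0)|=1$.

Since $|\lambda-1|\le|\lambda^2-1|$ for $\lambda\ge0$, the spectral theorem gives $\hbar\Lambda u=u+o(1)$ in $L^2$, uniformly in $t$. Therefore
$$\frac d{dt}\operatorname{Re}\langle A_tu,\hbar\Lambda u\rangle=\operatorname{Re}\langle\dot A_tu,\hbar\Lambda u\rangle+\tfrac{i\hbar}2\langle[\Lambda^2,A_t]u,u\rangle=o(1).$$
So $\langle A_tu,u\rangle\to1$ uniformly on $[0,T]$. The same argument for $\sigma_0^2$, together with (8), gives $\|A_tu\|^2\to1$. Hence $\|u-A_tu\|\to0$.

Now $A_tu=0$ on $\omega$, and $\hbar u_t=-iu+o(1)$. Thus $\hbar^2\int_0^T\int_\omega|u_t|^2\to0$, whereas $\hbar^2E(u)\to2$. ∎

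## 4. Proof of Theorem 2

Fix $T>0$. Extend the $X_j$ smoothly to a closed manifold containing $M$, so that the flows below are defined for all times.

### 4.1 The weak limit, and part (a)

Take a sequence of points tending to $\rho$ at which $h\ne0$. Such points exist because some $X_j(q)$ is non-zero. Denote them by $z_\varepsilon^0$, where $\varepsilon=|h(z^0_\varepsilon)|\to0$. Put
$$z_\varepsilon(t)=\Phi_{t/\varepsilon}(z^0_\varepsilon),\qquad p_\varepsilon=h(z_\varepsilon)/\varepsilon .$$
Since $H$ is quadratic in the covector, dividing the covector by $\varepsilon$ shows that $z_\varepsilon$ projects to a ray. Hamilton's equations give
$$|p_\varepsilon|=1,\qquad\dot z_\varepsilon=\vec h_{p_\varepsilon}(z_\varepsilon),\qquad\varepsilon\dot p_\varepsilon=G(z_\varepsilon)p_\varepsilon. \tag{9}$$

The fields $\vec h_j$ grow at most linearly in the covector. So the $z_\varepsilon$ are uniformly bounded and uniformly Lipschitz on $[0,T]$. Along a subsequence, $z_\varepsilon\to z$ uniformly and $p_\varepsilon\rightharpoonup p$ weak-$*$ in $L^\infty$. In the limit,
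$$z(0)=\rho,\qquad\dot z=\vec h_p(z),\qquad h(z)=0 .$$
Thus $z$ is an abnormal curve starting at $\rho$.

Under the hypothesis of (a), $z$ stays in $T_q^*M$. The rays then converge uniformly to $q$ on $[0,T]$, and Lemma 4 applies. This proves (a).

### 4.2 Part (c)

Put $G_0=G(\rho)\ne0$. For $\zeta$ near $\rho$, let $P(\zeta)$ be the spectral projection of the symmetric matrix $G(\zeta)^2$ for the eigenvalues near $0$. It is given by a Cauchy integral over a fixed small circle. So it is smooth on a neighbourhood of a small closed coordinate ball $U$ centred at $\rho$. We take $U$ to lie over an interior chart in which $\mu=dx$.

The projection $P$ is orthogonal, commutes with $G$, and is the identity on $\ker G$. The range of $P_0=P(\rho)$ is $\ker G_0$.

Choose $y\in\mathbb R^m$ with $G_0y\ne0$. In §4.1 take the initial points $\exp(\tau\vec h_y)\rho$, with $\tau\downarrow0$. At these points $h=\tau G_0y+O(\tau^2)$, and $G_0y\perp\ker G_0$. Hence
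$$k_\varepsilon:=P(z_\varepsilon)p_\varepsilon\qquad\text{satisfies}\qquad k_\varepsilon(0)\to0 .$$

Work on the largest interval $[0,t_1]\subset[0,T]$ on which $z\in U$. Put $K(t)=\limsup_{\varepsilon\to0}|k_\varepsilon(t)|\le1$. By (2), $k_\varepsilon\rightharpoonup P(z)p=p$. Weak lower semicontinuity and Fatou's lemma give
$$|z(t)-\rho|\le C\int_0^t|p|\le C\int_0^tK. \tag{10}$$
By (9),
$$\dot k_\varepsilon=\varepsilon^{-1}G(z_\varepsilon)k_\varepsilon+(\vec h_{p_\varepsilon}P)(z_\varepsilon)\,p_\varepsilon. \tag{11}$$
The first term on the right is orthogonal to $k_\varepsilon$, and the second is bounded. Hence $K(t)\le Ct$.

By (10), both $|z(t)-\rho|$ and the sub-Riemannian length of the projection of $z|_{[0,t]}$ are at most $Ct^2$. Here $C$ depends only on the vector fields and on $U$.

Let $T\le c_0\sqrt r$ with $c_0$ small. Then $z$ cannot reach $\partial U$, so $t_1=T$. Its projection has length less than $r$, so it misses $\overline\omega$. The same holds for the rays when $\varepsilon$ is small. Lemma 4, with $V$ the chart minus $\overline\omega$, proves (c).

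### 4.3 Part (b)

Keep the notation of §4.2, with $T$ arbitrary. We show that under $(*)$ the last term of (11) averages out.

Put $\eta=|z_\varepsilon-\rho|+|k_\varepsilon|$. Constants below are independent of $\varepsilon$ and $t$. Decompose $p_\varepsilon$ along the eigenspaces of $G_0$:
$$p_\varepsilon=\sum_bw_b,\qquad G_0w_b=ib\,w_b,\qquad w_{-b}=\overline{w_b}\qquad(b\in\mathbb R).$$
Then $w_0=P_0p_\varepsilon=O(\eta)$, and (9) gives $\varepsilon\dot w_b=ib\,w_b+O(\eta)$.

Let $\partial_w$ denote the derivative at $\rho$ along $\vec h_w$. For $b,c\ne0$ put $F_{b,c}=(\partial_{w_b}P)\,w_c$. By bilinearity,
$$(\vec h_{p_\varepsilon}P)(z_\varepsilon)\,p_\varepsilon=\sum_{b,c\ne0}F_{b,c}+O(\eta),\qquad\varepsilon\dot F_{b,c}=i(b+c)F_{b,c}+O(\eta). \tag{12}$$

*The terms with $b+c=0$ cancel.* Differentiating $P=P^2$ and using $P_0w_c=0$ gives $F_{b,c}=P_0F_{b,c}$. So $F_{b,c}$ lies in the complexified kernel of $G_0$.

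For $v\in\ker G_0$, differentiate $v\cdot(PG-GP)w_c=0$ at $\rho$ with $v$ and $w_c$ fixed, the dot being bilinear. This gives $ic\,v\cdot F_{b,c}+v\cdot(\partial_{w_b}G)w_c=0$, that is,
$$v\cdot F_{b,c}=\frac ic\,\xi\big([X_{w_b},[X_{w_c},X_v]](q)\big).$$
By the Jacobi identity and $(*)$,
$$v\cdot(F_{b,-b}+F_{-b,b})=\frac ib\,\xi\big([X_v,[X_{w_b},X_{\overline{w_b}}]](q)\big)=0 .$$
Hence $F_{b,-b}+F_{-b,b}=0$.

*The other terms are derivatives, up to $O(\eta)$.* Put
$$S=\sum_{b,\,c,\,b+c\,\ne0}\frac{F_{b,c}}{i(b+c)} .$$
This vector is real and bounded. Since $G_0S=0$, we have $G(z_\varepsilon)S=O(\eta)$. By (11) and (12), the vector $\ell=k_\varepsilon-\varepsilon S$ satisfies
$$\dot\ell=\varepsilon^{-1}G(z_\varepsilon)\,\ell+O(\eta).$$
As $G$ is antisymmetric, it follows that
$$|k_\varepsilon(t)|\le|k_\varepsilon(0)|+C\varepsilon+C\int_0^t\eta .$$
Let $\varepsilon\to0$, use Fatou's lemma, and add (10):
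$$K(t)+|z(t)-\rho|\le C\int_0^t\big(K+|z-\rho|\big).$$
By Gronwall's lemma, $z\equiv\rho$ on $[0,t_1]$, so $t_1=T$. The rays converge uniformly to $q$, and Lemma 4 proves (b). ∎

## 5. Proof of Corollary 3

**1.** If $m\le2$, a non-zero antisymmetric $m\times m$ matrix is invertible, so Theorem 2(a) applies. If $n=1$, the hypothesis of (L) never holds.

Let $n=2$. Choose coordinates centred at $q$ in which one of the fields is $\partial_{x_1}$. Along an abnormal curve from $\rho$ the covector solves a linear equation, so it never vanishes. It annihilates every $X_j$, so all the $X_j$ are multiples of $\partial_{x_1}$ along the projected curve. That curve therefore stays on the $x_1$-axis. If it moved, it would cover a segment to which all the $X_j$, and hence all their brackets, are tangent. This contradicts Hörmander's condition, so Theorem 2(a) applies.

Let $n,m\ge3$. In Theorem 1 take $a=e^{-s}$, $N=(\mathbb R/2\pi\mathbb Z)^{n-1}$ with coordinates $x,y_1,\dots,y_{n-2}$, and
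$$Y_1=\partial_x,\qquad Y_2=\sum_{k=1}^{n-2}\sin(kx)\,\partial_{y_k},\qquad Y_j=0\quad(2<j<m).$$
Hörmander's condition holds, because no non-trivial combination of the functions $\sin kx$ vanishes to infinite order at a point. At $x=0$,
$$[X_1,X_2]=a^2\sum_kk\,\partial_{y_k}\notin\operatorname{Span}(\partial_x,\partial_s)=\mathcal D .$$
So (L) fails.

**2.** Let $\mathcal D=\ker\vartheta$ be contact near $q$. Along an abnormal curve from $\rho$, equation (2) reads $d\vartheta(X_p,X_i)=0$ for all $i$. So the projected velocity $X_p$ vanishes, and Theorem 2(a) applies.

In the homogeneous case, a bracket of length $l$ has degree $-l$. Its value at $q$ is therefore a combination of coordinate vectors of weight $l$. Choose $\xi$ non-zero on $[X_i,X_j](q)$ and zero on all coordinate vectors of weight other than $2$. Then $\xi$ annihilates $\mathcal D_q$ and all triple brackets at $q$, so Theorem 2(b) applies.

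**3.** Let $s=s_0$ at $q$. Up to a non-zero factor, $\xi=-\sin x_1\,dx_2+\cos x_1\,dx_3$. The kernel of $G(\rho)$ is spanned by $(0,0,1)$, and its other eigenvectors are multiples of $(1,\pm i,0)$. Since
$$\xi([X_3,[X_1,X_2]])=2aa',$$
condition $(*)$ means $a'(s_0)=0$. In that case Theorem 2(b) applies.

If $a'(s_0)\ne0$, we may assume $a'(s_0)<0$, after replacing $s$ by $1-s$ if necessary. Theorem 1 then gives observability on the complement of a thin slab around $q$.

**4.** In (1) take $a=e^{-s}$, a point $q$ with $s=\frac12$, and $\omega=\{|s-\frac12|>r\}$ with $r<\frac12$. The distance from $q$ to $\overline\omega$ is $r$, and Theorem 1 gives observability in time $27\sqrt{2r}$. ∎
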